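\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline F}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bch}{\mathrm{BCH}}
\newcommand{\bfa}{\bm{a}}
\newcommand{\bfb}{\bm{b}}
\newcommand{\bfc}{\bm{c}}
\newcommand{\bfs}{\bm{s}}
\newcommand{\bzero}{\bm{0}}

\title[Eight columns for triple-error-correcting BCH codes]
{A Short Proof of the Eight-Column Bound for Binary Primitive
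Triple-Error-Correcting BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B15, 11T71, 11G20}
\keywords{generalized covering radius, BCH codes, unramified covers,
Hasse--Weil bound}

\begin{document}

\begin{abstract}
Essayag and Zabokritskiy proved that \(R_2(\bch(3,m))=8\) for all
\(m\geq5\), using algebraic curves for \(m\geq17\) and a computer for
\(5\leq m\leq16\).  We give a much shorter, self-contained proof for
\(m\geq17\).  Its main step counts points on one unramified cover of a
curve of genus at most seven.  We do not remove the computation: for
\(5\leq m\leq16\) the result still rests on their exhaustive search.
\end{abstract}

\maketitle

\section{Introduction}

The covering radius of a binary linear code is the number of parity-check
columns needed, in the worst case, to express one syndrome.  Elimelech,
Firer, and Schwartz~\cite{EFS} asked the same question for several
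syndromes that draw on a common set of columns.

\begin{definition}
Fix a full-rank parity-check matrix of a binary linear code \(C\).  The
\(t\)-th \emph{generalized covering radius} \(R_t(C)\) is the least \(r\)
such that any \(t\) syndromes lie in the \(\F_2\)-span of some set of at
most \(r\) columns.
\end{definition}

Let \(m\geq5\), \(q\eqdef2^m\), and \(F\eqdef\F_q\).  The primitive
triple-error-correcting code \(C_m\eqdef\bch(3,m)\) has the parity-check
columns
\[
        h(x)\eqdef(x,x^3,x^5),\qquad x\in F^*,
\]
which we write as rows.  They span \(F^3\) over \(\F_2\), so every element
of \(F^3\) is a syndrome.  It is classical that
\(R_1(C_m)=5\)~\cite{HB,AM,Hel}.  Yohananov and Schwartz~\cite{YS} showed
that \(R_2(C_m)\geq8\), and Essayag and Zabokritskiy~\cite{EZ} proved that
this bound is attained.

\begin{theorem}[\cite{EZ}]
\label{thm:main}
If \(m\geq5\), then \(R_2(C_m)=8\).
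\end{theorem}

For \(m\geq17\), the proof in~\cite{EZ} first reduces to syndromes with
zero first coordinate, using the value of \(R_1(C_m)\) and the
classification of cosets of weight five in~\cite{CHZ}.  It then makes two
cubics split simultaneously.  This takes a local analysis of wild
ramification, three families of curves of genera \(181\), \(127\), and
\(109\), and an extra argument at \(m=17\).  The values \(5\leq m\leq16\)
are checked by computer.

Xiong, Yip, and Zullo~\cite{XYZ} later found a short proof that
\(R_2(\bch(e,m))=3e-1\) for every fixed \(e\geq2\) and large \(m\), based
on an explicit Lang--Weil estimate.  For \(e=3\) it requires \(m\geq33\),
as does the refinement in~\cite{BZ}.  It therefore does not reach the
computed range, and \(17\leq m\leq32\) has still needed the longer
argument.

We give a short proof for all \(m\geq17\).  It uses the BCH bound, the
Hasse--Weil bound, and standard facts on function fields.  It needs
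neither \(R_1(C_m)\) nor~\cite{CHZ}, and it takes no lemma
from~\cite{EZ}.  \emph{We have no new proof for \(5\leq m\leq16\).}  In
that range we quote the outcome of the search in~\cite{EZ}, so this paper
simplifies only the theoretical part of the proof of
Theorem~\ref{thm:main}.

The idea is as follows.  Let \(\mathcal T\) be the set of syndromes of
zero-sum triples in \(F^*\).  A point \((0,u,v)\) with \(u\neq0\) lies in
\(\mathcal T\) when the cubic \(Y^3+(v/u)Y+u\) splits, and the hard case of
the theorem follows once three given translates of \(\mathcal T\) are known
to meet.  In effect, \cite{EZ} looks for a common point on a parabola in
the \((u,v)\)-plane.  Along it one cubic is already solved, but the other
two acquire wild branch points.  We look on a line \(u=\text{constant}\)
and treat the three cubics alike.  The splitting field of each cubic then
has genus one, and so does its quadratic subfield.  The cyclic cubic layer
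is therefore unramified, with no local computation.

The pattern of two shared and twice three private columns, the composition
of splitting fields, and the device of reusing one column in the reduction
all come from~\cite{EZ}.  Translated locators and cubics of this shape go
back to van der Horst and Berger~\cite{HB}.  The curve in
Lemma~\ref{lem:four} is that of van der Geer and van der Vlugt~\cite{GV},
in other coordinates.  What is new is the choice of the line, the resulting
genus bound, and the use of the BCH bound over \(\F_{q^2}\) to shorten the
reduction.

Section~\ref{sec:prelim} contains the lower bound and the reduction, and
Section~\ref{sec:algebraic} treats \(m\geq17\).
Section~\ref{sec:finite} states exactly what is taken from the
computation, and Section~\ref{sec:final} assembles the theorem.

\section{Preliminaries and the reduction}
\label{sec:prelim}

We define \(h(x)\) by the same formula for every \(x\) in an algebraic
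closure \(\Fbar\); in particular \(h(0)=\bzero\).  The \emph{weight}
\(\ell(\bfs)\) of \(\bfs=(s_1,s_3,s_5)\in F^3\) is the least number of
columns with sum \(\bfs\).  A \emph{plane} is a two-dimensional
\(\F_2\)-subspace of \(F^3\), and it is \emph{covered} if it lies in the
span of at most eight columns.  Any two syndromes lie in a plane, so
\(R_2(C_m)\leq8\) exactly when every plane is covered.  Zero or repeated
arguments of \(h\) can only shorten a representation, and we never need to
exclude them.

The map
\[
 B(x,y)\eqdef h(x)+h(y)+h(x+y)=(0,\ x^2y+xy^2,\ x^4y+xy^4)
\]
is additive in each variable.  Expanding \(B(x,y)=B(x,t)+B(x,t+y)\) gives,
for every \(t\),
\begin{equation}
\label{eq:translate}
        B(x,y)=h(t)+h(t+x)+h(t+y)+h(t+x+y).
\end{equation}

We use the BCH bound in the following form: if a nonempty finite set
\(X\subseteq\Fbar^*\) has vanishing power sums in degrees
\(1,3,\ldots,2e-1\), then \(|X|\geq2e+1\).  (By squaring, the power sums
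vanish in all degrees from \(1\) to \(2e\), and a Vandermonde determinant
finishes the proof.)  It gives the lower bound of~\cite{YS} at once, by the
argument of~\cite[Proposition~2.1]{XYZ}.

\begin{lemma}[Lower bound]
\label{lem:lower}
For \(m\geq5\), one has \(R_2(C_m)\geq8\).
\end{lemma}

\begin{proof}
Let \(X,X'\subseteq F^*\) represent two distinct nonzero syndromes of the
form \((0,0,s_5)\).  The sets \(X\), \(X'\), and
\(X\mathbin{\triangle}X'\) are nonempty and have vanishing power sums in
degrees \(1\) and \(3\).  Hence
\(2|X\cup X'|=|X|+|X'|+|X\mathbin{\triangle}X'|\geq15\).
\end{proof}

The Hasse--Weil bound says that a function field of genus \(g\) with full
constant field \(F\) has at least \(q+1-2g\sqrt q\) rational places
\cite[Theorem~5.2.3]{Sti}.  We also need standard Artin--Schreier theory;
see \cite[Proposition~3.7.8]{Sti} and \cite[Theorem~2.1]{GS}.  Call
\(f\in F(x)\) \emph{nondegenerate} if it is not of the form
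\(\varphi^2+\varphi\) with \(\varphi\in\Fbar(x)\).  A pole of odd order
guarantees this.

\begin{lemma}[Artin--Schreier composita]
\label{lem:AS}
Let \(f_0,f_1,f_2\in F(x)\), and suppose that the seven sums
\(f_I\eqdef\sum_{i\in I}f_i\), for
\(\varnothing\neq I\subseteq\{0,1,2\}\), are nondegenerate.  Let
\(K\eqdef F(x,w_0,w_1,w_2)\), where \(w_i^2+w_i=f_i\).  Then \(K\) has
degree eight over \(F(x)\) and full constant field \(F\).  Its genus is
\(\sum_Ig_I\), where \(g_I\) is the genus of \(w^2+w=f_I\).  If the poles
of \(f_I\) on \(\mathbb P^1(\Fbar)\) have orders \(n_1,\ldots,n_r\), then
\(2g_I\leq-2+\sum_j(n_j+1)\).
\end{lemma}

\subsection{Reduction to planes with zero first coordinate}

Call a syndrome \emph{exceptional} if it equals \(h(y)+h(y^q)\) for some
\(y\in\F_{q^2}\setminus F\).  The next lemma is known~\cite{GV,CHZ}; we
include a direct proof.

\begin{lemma}[Four columns]
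\label{lem:four}
Let \(m\geq11\).  If \(s_1\neq0\) and \(\bfs\) is not exceptional, then
\(\ell(\bfs)\leq4\).
\end{lemma}

\begin{proof}
Dividing all arguments of \(h\) by \(s_1\), we may assume that
\(\bfs=h(1)+(0,\alpha,\beta)\).  Put
\(\kappa\eqdef\beta+\alpha^2+\alpha\), and note that
\begin{equation}
\label{eq:pair}
        h(t)+h(t+1)=h(1)+(0,\ t^2+t,\ t^4+t).
\end{equation}
If \(\kappa=0\), take \(t\in\F_{q^2}\) with \(t^2+t=\alpha\).  Then
\(\bfs=h(t)+h(t+1)\).  As \(\bfs\) is not exceptional, \(t\in F\), and we
are done.

Let \(\kappa\neq0\), and apply Lemma~\ref{lem:AS} to
\[
 f_0\eqdef\frac{\kappa}{(x^2+x)^3},\qquad
 f_1\eqdef x^2f_0,\qquad
 f_2\eqdef x^4f_0+\alpha.
\]
Up to an additive constant, each \(f_I\) is \(P(x)^2f_0\) with
\(0\neq P\in\F_2[x]\) and \(\deg P\leq2\).  It has at least one pole, its
poles lie in \(\{0,1\}\), and their orders are \(1\) or \(3\).  So \(f_I\)
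is nondegenerate and \(g_I\leq3\), and \(K\) has genus at most \(21\).
Since \(q+1-42\sqrt q>24\), some rational place of \(K\) lies above none of
\(x=0,1,\infty\).  It gives \(x\in F\setminus\{0,1\}\) and
\(w_0,w_1,w_2\in F\) with \(w_i^2+w_i=f_i(x)\).

Set \(y\eqdef xw_0+w_1\) and \(t\eqdef xw_1+w_2\), and write
\(B(x,y)=(0,u,v)\), so that \(v=x^2u+u^2/x\).  Substitution gives
\[
 u=(x^2+x)w_1,\qquad
 t^2+t=u+\alpha,\qquad
 v+u^2+u=x(x+1)^3(w_1^2+w_1)=\kappa.
\]
Thus \(t^4+t=v+\beta\), and~\eqref{eq:pair} yields
\(\bfs=h(t)+h(t+1)+B(x,y)\).  After expanding \(B(x,y)\)
by~\eqref{eq:translate}, the term \(h(t)\) cancels and four terms remain.
\end{proof}

\begin{proposition}[Planes with a nonzero first coordinate]
\label{prop:reduction}
Let \(m\geq11\).  Every plane \(W\not\subseteq\{0\}\times F^2\) is covered.
\end{proposition}

\begin{proof}
By the BCH bound, the values of \(h\) on one to six distinct elements of
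\(\F_{q^2}^*\) cannot sum to zero.  Consequently:
\begin{itemize}
\item[(i)] an exceptional syndrome plus a column is not exceptional;
\item[(ii)] the sum of two distinct exceptional syndromes is not
exceptional.
\end{itemize}

We first find a basis \(\bfa,\bfb\) of \(W\) with \(a_1\neq0\) and
\(\ell(\bfb)\leq4\).  The plane contains distinct \(\bfa,\bfc\) with
\(a_1c_1\neq0\).  If one of them is not exceptional, Lemma~\ref{lem:four}
lets it serve as \(\bfb\), with the other as \(\bfa\).  Otherwise write
\(\bfa=h(y)+h(y^q)\) and \(\bfc=h(z)+h(z^q)\), and take
\(\bfb\eqdef\bfa+\bfc\).  If \(b_1\neq0\), then \(\ell(\bfb)\leq4\) by~(ii)
and Lemma~\ref{lem:four}.  If \(b_1=0\), then \(y+y^q=z+z^q=a_1\), so
\(y+z\in F\).  In this case~\eqref{eq:translate} gives
\(\bfb=B(a_1,y+z)\), which has weight at most three.

Now choose four distinct columns whose span contains \(\bfb\).  If \(\bfa\)
is not exceptional, four more columns represent it.  If it is exceptional,
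pick one of the chosen columns \(h(t)\) with \(t\neq a_1\).  By~(i) and
Lemma~\ref{lem:four}, four more columns represent \(\bfa+h(t)\).  In both
cases the eight columns span \(\bfa\) and \(\bfb\).
\end{proof}

\section{The algebraic argument for \texorpdfstring{\(m\geq17\)}{m >= 17}}
\label{sec:algebraic}

Fix three distinct syndromes \((0,a_i,b_i)\), \(i=0,1,2\).  Our aim is to
find \(u,v\in F\) and \(x_i,y_i\in F\) such that
\begin{equation}
\label{eq:goal}
        B(x_i,y_i)=(0,\ u+a_i,\ v+b_i)\qquad(i=0,1,2).
\end{equation}
We shall fix \(u\) and let \(v\) vary.

\subsection{The splitting field of one cubic}

For any \(x,y\), the elements \(x,y,x+y\) are the roots of \(Y^3+pY+u\),
where
\begin{equation}
\label{eq:cubic}
        u=xy(x+y),\qquad p=x^2+xy+y^2,\qquad B(x,y)=(0,u,up).
\end{equation}

\begin{lemma}[The cubic layer is unramified]
\label{lem:one}
Let \(u\in F^*\), let \(p\) be transcendental over \(F\), and let \(E\) be
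the splitting field of \(Y^3+pY+u\) over \(F(p)\).  Both \(E/F(p)\) and
\(E\Fbar/\Fbar(p)\) have Galois group \(S_3\).  The quadratic subfield
\(E'\) is given by
\begin{equation}
\label{eq:resolvent}
        w^2+w=1+p^3/u^2,
\end{equation}
and \(E/E'\) is unramified at every place.
\end{lemma}

\begin{proof}
The form \(xy(x+y)+uz^3\) has partial derivatives \(y^2,x^2,uz^2\).  It
therefore defines a smooth plane cubic, which is absolutely irreducible of
genus one.  By~\eqref{eq:cubic}, we may identify \(E\) with the function
field \(F(x,y)\) of this curve, with \(p=x^2+xy+y^2\).  The group
\(\mathrm{GL}_2(\F_2)\) acts on the curve, fixes \(p\), and induces all six
permutations of \(x,y,x+y\).  This gives the two Galois groups.

The element \(w\eqdef(x^3+x^2y+y^3)/u\) is sent to \(w+1\) by the exchange
of \(x\) and \(y\).  It satisfies~\eqref{eq:resolvent}, because
\[
        (x^3+x^2y+y^3)(x^3+xy^2+y^3)=p^3+u^2.
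\]
Hence \(E'=F(p,w)\), which has genus one by~\eqref{eq:resolvent}.  By the
Riemann--Hurwitz formula, a separable extension between two function fields
of genus one has zero different.
\end{proof}

\subsection{Three cubics on one line}

Let \(v\) be transcendental over \(F\).  For \(u\in F\) different from
\(a_0,a_1,a_2\), put
\[
 u_i\eqdef u+a_i,\qquad
 p_i\eqdef\frac{v+b_i}{u_i},\qquad
 f_i\eqdef1+\frac{p_i^3}{u_i^2}=1+\frac{(v+b_i)^3}{u_i^5}\in F[v].
\]

\begin{lemma}[Choice of the line]
\label{lem:line}
Some \(u\in F\setminus\{a_0,a_1,a_2\}\) makes all seven sums \(f_I\)
nondegenerate.
\end{lemma}

\begin{proof}
A degenerate polynomial of degree at most three has the form
\(c^2v^2+cv+c'\).  The coefficient of \(v^3\) in \(f_I\) is
\(\sum_{i\in I}u_i^{-5}\), which is nonzero if \(|I|=1\).  If \(|I|=3\), it
vanishes only when \(u_0^5u_1^5+u_0^5u_2^5+u_1^5u_2^5=0\), a monic equation
of degree ten in \(u\).  If \(I=\{i,j\}\) and \(a_i\neq a_j\), it vanishes
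only when \(u_i^5+u_j^5=0\), an equation of degree four.  If \(a_i=a_j\),
then \(b\eqdef b_i+b_j\neq0\) and
\[
        f_i+f_j=(bv^2+b^2v)/u_i^5+\text{constant},
\]
which is degenerate only when \(u_i^5=b^3\).  In total we exclude at most
\(3+10+3\cdot5=28<q\) values of \(u\).
\end{proof}

Fix such a \(u\).  Inside an algebraic closure of \(F(v)\), let \(E_i\) be
the splitting field of \(Y^3+p_iY+u_i\) over \(F(v)=F(p_i)\), and let
\(E_i'\) be its quadratic subfield.  Put
\[
        K\eqdef E_0'E_1'E_2',\qquad M\eqdef E_0E_1E_2.
\]

\begin{proposition}[The simultaneous cover]
\label{prop:cover}
The field \(M\) has degree \(216\) over \(F(v)\), full constant field
\(F\), and genus at most \(163\).
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one}, \(E_i'\) is given by \(w_i^2+w_i=f_i\).  Each
\(f_I\) is a nondegenerate polynomial of degree at most three, so
\(g_I\leq1\).  By Lemma~\ref{lem:AS}, \(K\) has degree eight, full constant
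field \(F\), and genus at most seven.

The group \(G\eqdef\operatorname{Gal}(M\Fbar/\Fbar(v))\subseteq S_3^3\)
thus maps onto \((S_3/A_3)^3\), and by Lemma~\ref{lem:one} it maps onto
each factor \(S_3\).  Take \(\gamma\in G\) odd in the first factor and even
in the other two.  Then \(\gamma^3=(\tau,1,1)\) for a transposition
\(\tau\), and the conjugates of \(\gamma^3\) in \(G\) generate
\(S_3\times1\times1\).  The same holds for the other factors, so
\(|G|=216\).  Since \([M:F(v)]\leq216\), equality holds and \(F\) is the
full constant field of \(M\).

Each \(E_i/E_i'\) is unramified, and this property is preserved by base
change and composita \cite[Section~3.9]{Sti}.  So \(M/K\) is unramified of
degree \(27\), and Riemann--Hurwitz gives
\[
        g(M)-1=27\bigl(g(K)-1\bigr)\leq162.\qedhere
\]
\end{proof}

\subsection{From a rational place to eight columns}

\begin{theorem}[The range \(m\geq17\)]
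\label{thm:large}
If \(m\geq17\), every plane is covered.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, we need only consider a plane with a
basis \(\bfa,\bfb\in\{0\}\times F^2\).  Apply the construction above with
\(\bzero,\bfa,\bfb\) as the syndromes numbered \(0,1,2\).  Since
\(\sqrt q>362\), the number of rational places of \(M\) is at least
\[
        q+1-326\sqrt q>362\cdot36>216.
\]
Hence one of them does not lie above \(v=\infty\).  The roots
\(x_i,y_i,x_i+y_i\) of the three cubics are integral over \(F[v]\), so they
take values in \(F\) at this place.  By~\eqref{eq:cubic}, these values
satisfy~\eqref{eq:goal}.  Therefore
\[
 \bfa=B(x_0,y_0)+B(x_1,y_1),\qquad
 \bfb=B(x_0,y_0)+B(x_2,y_2).
\]
Expand \(B(x_0,y_0)\) by its definition, and expand the other two terms
by~\eqref{eq:translate} with \(t=x_0\).  The term \(h(x_0)\) cancels,
leaving
\begin{align*}
 \bfa&=h(y_0)+h(x_0+y_0)+h(x_0+x_1)+h(x_0+y_1)+h(x_0+x_1+y_1),\\
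 \bfb&=h(y_0)+h(x_0+y_0)+h(x_0+x_2)+h(x_0+y_2)+h(x_0+x_2+y_2).
\end{align*}
These two sums involve at most eight columns.
\end{proof}

\section{The finite range}
\label{sec:finite}

This section is not self-contained.  It rests on the following outcome of
the exhaustive search of Essayag and Zabokritskiy
\cite[Appendix~B and Table~B.1]{EZ}, archived in~\cite{Archive}.  We have
neither reproved it nor rerun the programs.  The \emph{pattern} of a plane
is the list of the weights of its three nonzero elements, in nondecreasing
order.

\begin{theorem}[Computation of \cite{EZ}]
\label{thm:computation}
For \(m=5,6,7\), all planes of pattern \((4,5,5)\) or \((5,5,5)\) are
covered.  For \(8\leq m\leq16\), all planes of pattern \((5,5,5)\) inside
\(\{0\}\times F^2\) are covered.
\end{theorem}

The reduction of Section~\ref{sec:prelim}, together with two published
results, shows that no other planes need checking.

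\begin{proposition}[The range \(5\leq m\leq16\)]
\label{prop:small}
If \(5\leq m\leq16\), every plane is covered.
\end{proposition}

\begin{proof}
All weights are at most five~\cite{HB,AM,Hel}.  A plane is covered if its
two smallest weights sum to at most eight, so only the patterns
\((4,5,5)\) and \((5,5,5)\) remain.  Theorem~\ref{thm:computation} now
settles \(m\leq7\).

For \(m\geq8\) and \(n\eqdef q-1\), there are \(4n(n+2)/3\) syndromes of
weight five, and \((5n^2+13n)/6\) of them have zero first coordinate
\cite[Theorem~1 and Lemma~1]{CHZ}.  As observed in~\cite{EZ}, this leaves
\(n(n+1)/2\) with nonzero first coordinate.  By the BCH bound, there are
exactly \((q^2-q)/2=n(n+1)/2\) exceptional syndromes, and none has weight
below five.  So Lemma~\ref{lem:four} holds for all \(m\geq8\).  The same is
then true of Proposition~\ref{prop:reduction}, whose proof uses \(m\) only
through that lemma.

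Finally, a syndrome with zero first coordinate cannot have weight four.
Indeed, four elements with sum zero can be written as
\(t,t+x,t+y,t+x+y\), and~\eqref{eq:translate} replaces their four columns
by three.  The planes still to be covered are thus those in the second
part of Theorem~\ref{thm:computation}.
\end{proof}

\section{Proof of the main theorem and outlook}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives \(R_2(C_m)\geq8\).  The reverse inequality is
Theorem~\ref{thm:large} for \(m\geq17\) and Proposition~\ref{prop:small}
for \(5\leq m\leq16\).  Only the latter depends on a computation.
\end{proof}

The threshold \(17\) comes from applying Hasse--Weil on a single line
\(u=\text{constant}\), although at least \(q-28\) lines are available.
Cancellation between different lines might lower it, but we do not expect
point counting to reach the smallest fields.  A proof of
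Theorem~\ref{thm:main} that avoids the computer altogether remains open.

\begin{thebibliography}{99}

\bibitem{AM}
E.~F. Assmus, Jr. and H.~F. Mattson, Jr.,
\emph{Some 3-error-correcting BCH codes have covering radius 5},
IEEE Trans. Inform. Theory \textbf{22} (1976), 348--349.

\bibitem{BZ}
Z.~V. Belinsky and A.~L. Zabokritskiy (Yohananov),
\emph{Asymptotically tight bounds for generalized covering radii of binary
primitive BCH codes at all higher orders}, arXiv:2608.23833 (2026).

\bibitem{CHZ}
P.~Charpin, T.~Helleseth, and V.~A. Zinoviev,
\emph{The coset distribution of triple-error-correcting binary primitive
BCH codes}, IEEE Trans. Inform. Theory \textbf{52} (2006), 1727--1732.

\bibitem{EFS}
D.~Elimelech, M.~Firer, and M.~Schwartz,
\emph{The generalized covering radii of linear codes},
IEEE Trans. Inform. Theory \textbf{67} (2021), 8070--8085.

\bibitem{EZ}
I.~B. Essayag and A.~L. Zabokritskiy (Yohananov),
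\emph{The exact second generalized covering radius of binary primitive
triple-error-correcting BCH codes}, arXiv:2608.07215 (2026).

\bibitem{Archive}
Verification archive accompanying~\cite{EZ}, version 1.0.0, Zenodo,
doi:10.5281/zenodo.21796632.

\bibitem{GS}
A.~Garcia and H.~Stichtenoth,
\emph{Elementary abelian \(p\)-extensions of algebraic function fields},
Manuscripta Math. \textbf{72} (1991), 67--79.

\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
\emph{The coset weight distributions of certain BCH codes and a family of
curves}, Enseign. Math. (2) \textbf{48} (2002), 3--21.

\bibitem{Hel}
T.~Helleseth,
\emph{All binary 3-error-correcting BCH codes of length \(2^m-1\) have
covering radius 5}, IEEE Trans. Inform. Theory \textbf{24} (1978),
257--258.

\bibitem{HB}
J.~A. van der Horst and T.~Berger,
\emph{Complete decoding of triple-error-correcting binary BCH codes},
IEEE Trans. Inform. Theory \textbf{22} (1976), 138--147.

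\bibitem{Sti}
H.~Stichtenoth,
\emph{Algebraic Function Fields and Codes}, 2nd ed.,
Graduate Texts in Mathematics 254, Springer, 2009.

\bibitem{XYZ}
M.~Xiong, C.~H. Yip, and F.~Zullo,
\emph{Asymptotic bounds on generalized covering radii of binary primitive
BCH codes}, arXiv:2608.30961 (2026).

\bibitem{YS}
L.~Yohananov and M.~Schwartz,
\emph{The second generalized covering radius of binary primitive
double-error-correcting BCH codes},
Finite Fields Appl. \textbf{107} (2025), 102648.

\end{thebibliography}

\end{document}
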